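\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact delocalisation and its maximal bandwidth\\
in quasi-1D models with correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider weak correlated disorder in quasi-1D models with any number of
coupled channels, evanescent ones included. A gap in the power spectrum is
known to cancel the Lyapunov exponents to second order. We determine when a
second-order correction of the potential makes the cancellation exact, with
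purely absolutely continuous spectrum, on a range of energies. This is
possible for every bounded gapped disorder if and only if the products of
transverse modes which resonate at a common frequency are linearly
independent. For a strip of width $L$ the largest such range starting at
wave number $k\geq\pi/L$ ends at $k+\pi^2/(L^2k)$.
\end{abstract}

{Pacs numbers: 73.20.Jc, 72.15.Rn, 05.40.-a}

\section{Introduction}

Spatial correlations can change the localisation properties of a random
medium drastically~\cite{Mou98}. In one dimension (1D) the inverse
localisation length is, at leading order, proportional to the power
spectrum of the potential at twice the wave number. A gap in this spectrum
therefore produces a band of apparently extended states~\cite{Izr99,IKM12}.

Tessieri and Izrailev~\cite{TI06} carried this mechanism over to a strip
with a general potential $\varepsilon V(x,y)$. Discarding the evanescent
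modes, they computed the sum of the non-negative Lyapunov exponents, or
Kolmogorov entropy, to order $\varepsilon^2$. They found that it vanishes
at energy $E$ if $V$ has no longitudinal frequencies in $[0,2\sqrt E]$, and
they expected a non-zero term of order $\varepsilon^4$. Transport in
correlated wires was studied further in~\cite{IKM12,Her14}. Higher orders
have been calculated for 1D models~\cite{Tes02,Lug09,Gur09}, most recently
for ``stealthy'' disorder~\cite{Van25,Yua26}, and they give a large but
finite localisation length.

The exact results known to us are of two kinds. In 1D there are ergodic
potentials, even weakly mixing ones, which are not almost periodic and have
absolutely continuous spectrum~\cite{Avi15,Dam16}. These are special
constructions and do not start from a prescribed disorder. In waveguides,
a compact obstacle can be made non-reflecting at finitely many frequencies
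by a fixed-point correction~\cite{Bon13,Ber20}, and a finite disordered
sample can be made transparent by a tailored medium placed in front of
it~\cite{Hor22}.

The present work has two aims. The first is to make the transition
of~\cite{TI06} exact, for an infinite sample and a continuum of energies.
Under an algebraic condition on the energy range, we construct a stationary
correction $W=O(\varepsilon^2)$ such that the open-channel transfer
matrices of $\varepsilon V+W$ stay close to unitary at all lengths
(Theorem~\ref{thm1}). The evanescent modes are kept. The gap is needed only
at the backscattering frequencies, so forward scattering may mix the
channels at first order. If $V$ is mixing, so is the corrected potential.

The second aim is to show that the condition is necessary. When it fails,
there is a gapped disorder whose Kolmogorov entropy, integrated over the
energy, stays above $c\varepsilon^4$ for every correction smaller than
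$c\varepsilon$ (Theorem~\ref{thm2}). This obstruction has no 1D
counterpart. For the strip of~\cite{TI06} it gives a sharp bandwidth
(Theorem~\ref{thm3}). In particular, the whole range of energies below the
predicted transition can be made transparent for every gapped disorder if
and only if at most two channels are open in it.

Our method combines several known ideas. Counterterms go back to
Moser~\cite{Mos67}, and we use a Nash--Moser scheme with an approximate
inverse, as in~\cite{Zeh75}. The linear step is an operator analogue of the
Malgrange division theorem, treated with almost analytic extensions as
in~\cite{Nir71,Hel89}. Such extensions were applied to monotonic cocycles
in~\cite{AK15}.

In Sec.~\ref{model} we reduce the model to a Riccati equation, and in
Sec.~\ref{linear} we solve its linearisation. Sec.~\ref{exact} contains the
construction of $W$. In Sec.~\ref{entropy} we compute the entropy to fourth
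order and derive the obstruction. Sec.~\ref{cases} treats specific
geometries, and Sec.~\ref{conclu} concludes.

\section{Open-channel representation of the model}
\label{model}

\subsection{The model}

In units with $\hbar^2/2m=1$ the Hamiltonian is
\begin{equation}
H=-\partial_x^2+h+U(x,y),\qquad x\in\mathbb R,\quad y\in\Sigma .
\end{equation}
The cross-section $\Sigma$ has finite measure. The transverse operator $h$
has compact resolvent, eigenvalues $\mu_0<\mu_1\leq\mu_2\leq\dots$, and an
orthonormal basis of real bounded eigenfunctions $\phi_n$ with $\phi_0>0$.
This covers strips and smooth bars with Dirichlet or Neumann walls. We write
$U_{nk}(x)=\int U\phi_n\phi_k\,dy$.

All random quantities are defined over an ergodic measure-preserving flow,
which represents translations in $x$, and $\langle\dots\rangle$ denotes the
average. A \emph{potential} is real, bounded and stationary in $x$. The
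symbol $\|\cdot\|$ denotes the essential supremum. Let $\BB$ be the algebra
of bounded stationary processes, scalar or matrix-valued. Let $\BB^1$
consist of those whose derivative $f'=\partial_xf$ is in $\BB$, with norm
$\|f\|+\|f'\|$.

The operator $D=-i\partial_x$ is self-adjoint on the space $L^2$ of
stationary processes with scalar product $(f,g)=\langle\bar fg\rangle$. The
spectral measure $\sigma_f$ of $f$ is its power spectrum, and we call its
support the \emph{spectrum} of $f$. We shall often use the following fact.
\begin{quote}
(F) If $f\in\BB$ has no spectrum in a given neighbourhood of a compact set
$I$, then $(D-\theta)^{-1}f$ is analytic in $\theta$ near $I$, with
$\BB^1$ norm at most $C\|f\|$.
\end{quote}
Indeed, after a smooth cutoff near $I$, the multiplier $(\xi-\theta)^{-1}$
belongs to $H^1(\mathbb R)$. It is therefore the Fourier transform of an
integrable kernel.

\subsection{Backscattering frequencies}

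We consider energies $E>\mu_0$ which differ from all thresholds $\mu_n$. A
\emph{window} $J$ is a finite union of compact intervals of such energies.
The channels $n=0,\dots,N-1$ with $\mu_n<E$ are open. The number $N$ may
depend on the component of $J$, and matrix equations are understood
separately on each component. For a pair $p=(n,k)$ of open channels, with
$n\leq k$, put
\begin{equation}
\omega_n=\sqrt{E-\mu_n},\qquad \theta_p=\omega_n+\omega_k,\qquad
c_p=\frac1{2\sqrt{\omega_n\omega_k}} .
\end{equation}
The frequency $\theta_p$ reflects channel $k$ into channel $n$. It has a
positive derivative in $E$. We denote the inverse function by $E_p(\xi)$,
and the set of values taken by $\theta_p$ on $J$ by $I_p$.

We call a set $\cO$ of energies \emph{non-degenerate} if, for every $\xi>0$,
\begin{equation}
\text{the products $\phi_n\phi_k$ $(n\leq k)$ with $E_{nk}(\xi)\in\cO$ are
linearly independent.}
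\label{nondeg}
\end{equation}
One longitudinal frequency of the potential acts on different pairs at
different energies. Condition~(\ref{nondeg}) says that these actions can be
adjusted independently.

\subsection{Elimination of the evanescent modes}
\label{elim}

Choose $\gamma>0$ and a complex neighbourhood of $J$ on which
$|\im\omega_n|<\gamma/2$ for $n<N$ and $\re\gamma_m>2\gamma$ for $m\geq N$,
where $\gamma_m=\sqrt{\mu_m-E}$. We call a solution of $H\Psi=E\Psi$
\emph{moderate} if its $L^2(\Sigma)$ norm is $O(e^{\gamma|x|})$. Define
\begin{equation}
\begin{aligned}
(\cG f)_n(x)&=-\int_0^x\frac{\sin\omega_n(x-x')}{\omega_n}f_n(x')\,dx',
&& n<N,\\
(\cG f)_m(x)&=\int_{\mathbb R}
\frac{e^{-\gamma_m|x-x'|}}{2\gamma_m}f_m(x')\,dx', && m\geq N .
\end{aligned}
\label{green}
\end{equation}
Both $\cG$ and $\partial_x\cG$ are bounded in the norm
$\sup_xe^{-\gamma|x|}\|f(x)\|_{L^2(\Sigma)}$. Let $q$ be the vector of open
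components of $\Psi$. The moderate solutions are those of
$\Psi=\Psi^{\rm free}-\cG U\Psi$, where $\Psi^{\rm free}$ is the free
open-channel solution with the same $q(0)$ and $q'(0)$. For small $\|U\|$
the Neumann series converges, so these data determine a unique moderate
solution, analytic in $(E,U)$.

The same holds with any other point as origin. With
$\Omega=\operatorname{diag}(\omega_n)$, the amplitudes
$u^0_\pm=(\Omega^{1/2}q\mp i\Omega^{-1/2}q')/\sqrt2$ therefore obey a closed
system $(u^0)'=\cA^0u^0$, with $\cA^0\in\BB$ analytic in $(E,U)$.
Explicitly,
\[
(u^0_\pm)'=\pm i\Omega u^0_\pm\mp\frac i{\sqrt2}\,\Omega^{-1/2}
(U\Psi)_{\rm open}.
\]
The closed components of $\Psi$ are those of
$-\cG U\Psi^{\rm free}+O(\|U\|^2)$. Hence the $(+,-)$ block of $\cA^0$ has
entries $-ic_p(U_p-T^{\rm cl}_p)+O(\|U\|^3)$, where
\begin{equation}
T^{\rm cl}_{nk}(U)=\sum_{m\geq N}U_{nm}
\left[(D-\omega_k)^2+\mu_m-E\right]^{-1}U_{mk}.
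\label{tcl}
\end{equation}

The Wronskian $\int(\Psi_1\Psi_2'-\Psi_1'\Psi_2)\,dy$ of two moderate
solutions is constant. It equals $(u_1^0)^T\cJ u_2^0$, where
$\cJ=\cJ_0+O(\|U\|^2)$ is antisymmetric and $\cJ_0$ is the matrix of the
form $i(u_{1-}^Tu_{2+}-u_{1+}^Tu_{2-})$. Constancy gives
$\cJ'=-(\cA^0)^T\cJ-\cJ\cA^0$, so $\cJ$ is analytic with values in $\BB^1$.

Put $S=(\cJ_0^{-1}\cJ)^{-1/2}$, defined by the binomial series. Antisymmetry
gives $S^T\cJ_0=\cJ_0S$, and hence $S^T\cJ S=\cJ_0$. The evolution of
$u=S^{-1}u^0$ thus preserves $\cJ_0$. For real $E$ it also commutes with the
conjugation $(u_+,u_-)\mapsto(\bar u_-,\bar u_+)$. Writing
$f^\sharp(E)=\overline{f(\bar E)}$ entrywise, these two properties mean that
\begin{equation}
u'=\cA u,\qquad
\cA=\begin{pmatrix}ia&b\\ b^\sharp&-ia^T\end{pmatrix},\qquad
a^\sharp=a^T,\quad b=b^T .
\label{sys}
\end{equation}
Let $M(U)$ be the symmetric matrix with entries $c_pU_p$, and let
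$(L_0X)_p=X_p'-i\theta_pX_p$. From $\cA=S^{-1}\cA^0S-S^{-1}S'$ we obtain
\begin{equation}
\begin{aligned}
a&=\Omega-M(U)+O(\|U\|^2),\\
b_p&=-ic_p\left[U_p-T_p^{\rm cl}(U)\right]-(L_0S_{+-})_p+O(\|U\|^3),
\end{aligned}
\label{ab}
\end{equation}
with $S_{+-}=O(\|U\|^2)$ in $\BB^1$.

System~(\ref{sys}) involves no approximation. Its propagator is the
open-channel \emph{transfer matrix}. Since it is symplectic, its Lyapunov
exponents form pairs $\pm\lambda_1,\dots,\pm\lambda_N$ with
$\lambda_i\geq0$. The Kolmogorov entropy is $\Lambda(E)=\sum_i\lambda_i$.

\subsection{The Riccati equation}

Let $R\in\BB^1$ be a symmetric matrix. The subspace $u_+=Ru_-$ is invariant
if
\begin{equation}
\FF(R,U):=R'-iaR-iRa^T-b+Rb^\sharp R
\label{ricc}
\end{equation}
vanishes, because
\begin{equation}
\cA\binom R1-\binom{R'}0=\binom R1(b^\sharp R-ia^T)-\binom{\FF}0 .
\label{graph}
\end{equation}
For any small $R$, put $\Pi=(1-RR^\sharp)^{1/2}$ and
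\begin{equation}
u=\begin{pmatrix}1&R\\R^\sharp&1\end{pmatrix}
\begin{pmatrix}\Pi^{-1}&0\\0&\Pi^{-T}\end{pmatrix}\hat u .
\label{mobius}
\end{equation}
This substitution preserves $\cJ_0$ and the conjugation. The new system
therefore has the form~(\ref{sys}), and Eq.~(\ref{graph}) gives its blocks:
\begin{equation}
\hat b=-\Pi^{-1}\FF\,\Pi^{-T},\qquad
i\hat a=\Pi^{-1}\left(ia-Rb^\sharp-\FF R^\sharp\Pi^{-2}\right)\Pi
-\Pi^{-1}\Pi' .
\label{hat}
\end{equation}
In particular $\hat a$ is Hermitian for real $E$, whether or not $\FF=0$.
If $\FF=0$, the evolution of $\hat u$ is unitary.

\section{The linearised problem}
\label{linear}

We denote the norms of $C^s(J;\BB)$ and $C^s(J;\BB^1)$ by $\|\cdot\|_s$ and
$|\cdot|_s$. The space of symmetric matrices carries the Hilbert--Schmidt
product. On it we consider
\[
L=\partial_x-iK(E),\qquad K=K_0+Q,\qquad (K_0X)_p=\theta_pX_p ,
\]
where $Q$ is Hermitian, stationary and smooth in $E$. The operator $L$ has
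no bounded inverse. We show that it becomes surjective once a correction of
the potential is allowed.

\subsection{A division formula}
\label{division}

Write $\zeta=E+i\eta$. There is a linear extension $F\mapsto\tilde F$ from
$J$ to functions supported in small complex rectangles around its
components, such that
\begin{equation}
\|\tilde F\|_{C^s}\leq C_s\|F\|_{s+2},\qquad
\|\bar\partial\tilde F(\zeta)\|\leq C_s|\eta|^s\|F\|_{s+3}.
\label{aa}
\end{equation}
To obtain it, first extend $F$ to a compactly supported function
$\int\check F(t)e^{itE}dt$ on the line by Seeley's operator~\cite{See64}.
This operator is bounded on every $C^s$ and preserves Hermiticity. Then cut
off $\int\check F(t)e^{it\zeta}\psi(\eta t)\,dt$ to the rectangles, where
$\psi\in C_c^\infty$ equals one near zero. Differentiation under the
integral gives the first bound. It also shows that $\bar\partial\tilde F$
vanishes to all orders on the real axis, which gives the second.

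Let $\tilde K=K_0(\zeta)+\tilde Q(\zeta)$. We have
$\im\theta_p(\zeta)/\eta\geq2c>0$ and
$\|\tilde Q(\zeta)-\tilde Q(E)\|\leq C|\eta|\,\|Q\|_3$. For small $\|Q\|_3$
this gives $(\tilde K-\tilde K^*)/(2i\eta)\geq c$. The propagator of
$X'=i\tilde KX$ then contracts at rate $c|\eta|$, forwards for $\eta>0$ and
backwards for $\eta<0$. Thus $\partial_x-i\tilde K(\zeta)$ has an inverse
$G(\zeta):\BB\to\BB^1$ of norm at most $C/|\eta|$. The function
$g=G\,\bar\partial\tilde F$ obeys
$\|g(\zeta)\|_{\BB^1}\leq C_s|\eta|^s\|F\|_{s+4}$. For $E\in J$ define
\begin{equation}
X(E)=\frac1\pi\int\frac{g(\zeta)}{E-\zeta}\,d^2\zeta,\qquad
\rho(E)=\frac i\pi\int\frac{K(E)-\tilde K(\zeta)}{E-\zeta}\,
g(\zeta)\,d^2\zeta .
\label{xrho}
\end{equation}
The Cauchy--Pompeiu formula
$F(E)=\pi^{-1}\int\bar\partial\tilde F(\zeta)(E-\zeta)^{-1}d^2\zeta$ yields
\begin{equation}
F=LX+\rho,\quad |X|_s\leq C_s\|F\|_{s+5},\quad
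\|\rho\|_s\leq C_s(1+\|Q\|_{s+3})\|F\|_4 .
\label{div}
\end{equation}
The first bound follows from $|E-\zeta|\geq|\im\zeta|$. For the second, the
$s$-th derivative in $E$ of the quotient in $\rho$ is
\[
\frac{(-1)^ss!}{(E-\zeta)^{s+1}}
\Big[\sum_{j\leq s}\frac{K^{(j)}(E)}{j!}(\zeta-E)^j-\tilde K(\zeta)\Big].
\]
The sum is the full Taylor polynomial of $\tilde K$ at the real point $E$,
so this expression is bounded by $C_s\|\tilde K\|_{C^{s+1}}$.

The useful feature of Eq.~(\ref{div}) is that every norm of $\rho$ is
controlled by one fixed norm of $F$. Note also that, in the scalar case
$K(E)=E$, the remainder $\rho$ does not depend on $E$. This remains true on
a union of intervals if we integrate over all the rectangles at once.

\subsection{Uncoupled channels}

Assume now that $J$ is non-degenerate, and let $B_0w=iM(w)$ for a potential
$w$. We construct a real-linear solution of
\begin{equation}
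L_0X+B_0w=F,\qquad |X|_s\leq C_s\|F\|_{s+5},\qquad \|w\|\leq C\|F\|_4 .
\label{free}
\end{equation}
Divide the $p$-th equation by $ic_p$ and use $\theta=\theta_p\in I_p$ as the
parameter. The scalar case of Eq.~(\ref{div}) reduces the right-hand side to
a process $\rho_p$ which does not depend on $\theta$. By (F), it remains to
find $w$ such that $\rho_p-w_p$ has no spectrum near $I_p$, for every $p$.

Enlarge the sets $I_p$ to compact neighbourhoods $I'_p\subset(0,\infty)$, so
slightly that no subfamily with empty intersection acquires a common point.
Near each $\xi$, condition~(\ref{nondeg}) provides real functions of $y$
dual to the products $\phi_n\phi_k$ with $\xi\in I'_{nk}$. A partition of
unity then gives functions $d_p(\xi,y)$, smooth and compactly supported in
$\xi>0$, such that
\[
\int d_p(\xi,y)\phi_n\phi_k\,dy=\delta_{p,(n,k)}
\qquad\text{for }\xi\in I'_{nk}.
\]
They take values in the finite-dimensional span of the open products. The
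potential $w=2\re\sum_pd_p(D,y)\rho_p$ has the required property, because
the complex conjugate terms have only negative frequencies.

\subsection{Coupled channels}

Let $B$ be a real-linear operator, and let $\delta_s$ be an increasing
sequence with $\|Q\|_s\leq\delta_s$ and $\|(B-B_0)w\|_s\leq\delta_s\|w\|$.
Assume that $\delta_{12}$ is small.

Given $F$, write $F=LX_1+\rho$ by Eq.~(\ref{div}), and then
$\rho=L_0X_2+B_0w$ by Eq.~(\ref{free}). This gives
\[
F=L(X_1+X_2)+Bw+\mathcal EF,\qquad \mathcal EF=iQX_2-(B-B_0)w .
\]
We have $|X_2|_s\leq C_s(1+\delta_{s+8})\|F\|_4$ and $\|w\|\leq C\|F\|_4$.
The product inequality
$\|fg\|_s\leq C_s(\|f\|_s\|g\|_0+\|f\|_0\|g\|_s)$ then implies
\[
\|\mathcal EF\|_s\leq C_s\delta_{s+8}\|F\|_4 .
\]
For $s=4$ this says that $\mathcal E$ is a contraction. The series
$F_*=\sum_{j\geq0}\mathcal E^jF$ therefore converges in every norm, with
$\|F_*\|_s\leq\|F\|_s+C_s\delta_{s+8}\|F\|_4$. Applying the construction to
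$F_*$, we solve
\begin{equation}
LX+Bw=F,\qquad
|X|_s+\|w\|\leq C_s\left(\|F\|_{s+5}+\delta_{s+13}\|F\|_4\right).
\label{coupled}
\end{equation}
No commutation between $K_0$ and $Q$, or between the values of $Q$ at
different points, has been assumed.

\section{Exact delocalisation}
\label{exact}

In this section $J$ is non-degenerate, and the spectrum of each $V_p$ is
disjoint from $I_p$.

\subsection{Construction of the correction}

Write $z=(R,U)$ and $|z|_s=|R|_s+\|U\|$. By (F), the matrix
\begin{equation}
(R_1)_p=-(D-\theta_p)^{-1}M(V)_p
\label{r1}
\end{equation}
is analytic near $J$, and $L_0R_1=-iM(V)$. By Eq.~(\ref{ab}), the point
$z_0=(\varepsilon R_1,\varepsilon V)$ satisfies $|z_0|_s\leq C_s\varepsilon$
and $\|\FF(z_0)\|_5\leq C_0\varepsilon^2$.

We now describe one Newton step at a point $z$ which is smooth in $E$ and
has small $|z|_{13}$. Set
\[
KX=\hat aX+X\hat a^T,\qquad Bw=\Pi^{-1}\,\partial_U\FF[w]\,\Pi^{-T}.
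\]
The operator $K$ is Hermitian because $\hat a$ is. The quantities $\FF$,
$\Pi-1$, $K-K_0$ and $B-B_0$ are analytic functions of $E$, $U$, $R$, $R'$
and their conjugates, and they vanish at $z=0$. By the chain rule and
interpolation~\cite{Ham82}, their $C^s$ norms are at most $C_s|z|_s$. We may
therefore solve $LX+Bw=\hat b$ by Eq.~(\ref{coupled}), and we put
$v=(\Pi X\Pi^T,w)$.

The derivative of $\FF$ in $R$ is $Y\mapsto Y'-AY-YA^T$, with
$A=ia-Rb^\sharp$. Eq.~(\ref{hat}) gives
$A\Pi=\Pi'+i\Pi\hat a+\FF R^\sharp\Pi^{-1}$. Substituting, we find
\[
\FF(z)+d\FF(z)v=-\FF R^\sharp\Pi^{-1}X\Pi^T-(\text{its transpose}).
\]
With $e=\|\FF(z)\|_5$ we thus have
\begin{equation}
|v|_0\leq Ce,\qquad |v|_{67}\leq C|z|_{80},\qquad
\|\FF(z)+d\FF(z)v\|_5\leq Ce|v|_5 .
\label{step}
\end{equation}

Let $\mathcal S_t$, $t\geq1$, be the usual smoothing in $E$: extension
followed by convolution at scale $1/t$ with a kernel whose higher moments
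vanish. It leaves $w$ unchanged, and for $r\geq s$ it satisfies
$|\mathcal S_tv|_r\leq Ct^{r-s}|v|_s$ and
$|v-\mathcal S_tv|_s\leq Ct^{s-r}|v|_r$. We iterate
\[
z_{j+1}=z_j+\mathcal S_{t_j}v_j,\qquad t_{j+1}=t_j^{3/2},\qquad
t_0=(C_0\varepsilon^2)^{-1/22}.
\]
Taylor's formula and Eq.~(\ref{step}) give
\[
e_{j+1}\leq C\left(t_j^{10}e_j^2+t_j^{-62}|z_j|_{80}\right),\qquad
|z_{j+1}|_{80}\leq Ct_j^{13}|z_j|_{80}.
\]
We claim that $e_j\leq t_j^{-22}$ and $|z_j|_{80}\leq t_j^{28}$ when
$\varepsilon$ is small. This holds for $j=0$. If it holds for $j$, then
\[
e_{j+1}\leq2Ct_j^{-34}\leq t_{j+1}^{-22},\qquad
|z_{j+1}|_{80}\leq Ct_j^{41}\leq t_{j+1}^{28}.
\]
Moreover $|z_{j+1}-z_j|_{13}\leq Ct_j^{-9}$, so $|z_j|_{13}$ stays small and
the induction continues. The sequence converges in $|\cdot|_{13}$, and
$\sum_j|z_{j+1}-z_j|_0\leq C\sum_jt_j^{-22}\leq C\varepsilon^2$. Its limit
satisfies
\begin{equation}
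\FF(R,\varepsilon V+W)=0\ \text{ on }J,\qquad
|R|_0\leq C\varepsilon,\qquad\|W\|\leq C\varepsilon^2 .
\end{equation}
By Eqs.~(\ref{mobius}) and~(\ref{hat}), every transfer matrix is a unitary
matrix multiplied on both sides by matrices $1+O(\varepsilon)$. The
resulting bounds hold almost surely for a countable dense set of energies,
and hence, by continuity, for all $E\in J$.

\subsection{Nature of the spectrum}

Each $E\in J$ has a non-zero solution with $\Psi$ and $\Psi'$ bounded in
$x$. Cutting it off on a length $\ell$ produces an error $O(\ell^{-1/2})$ in
the equation, so $E$ belongs to the spectrum of $H$.

To exclude singular spectrum we adapt the argument of~\cite{Sim96}. Let $f$
be bounded and compactly supported, and let $\Psi=(H-E-i\eta)^{-1}f$ with
$E\in J$ and $\eta>0$ small. If the lower limit $0$ in Eq.~(\ref{green}) is
replaced by $+\infty$, then $\cG$ is bounded for the weight $e^{\gamma x}$.
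The Neumann series then gives a particular solution $\Psi_f$ of the
inhomogeneous equation which, with its derivative, is $O(e^{-\gamma x})$ on
the whole line, uniformly in $E$ and $\eta$.

The difference $\Psi-\Psi_f$ is a moderate solution. Let $u(x)$ be its
amplitude. The bound on the transfer matrices and Gronwall's inequality give
$|u(0)|\leq2e^{C\eta x}|u(x)|$ for $x>0$. With norms and scalar products
taken in $L^2(\mathbb R\times\Sigma)$, it follows that
\[
|u(0)|^2\leq C\eta\left(1+\|\Psi\|^2+\|\Psi'\|^2\right)
\leq C\eta\left(1+\|\Psi\|^2\right).
\]
On the other hand $\eta\|\Psi\|^2\leq|(f,\Psi)|\leq C(1+|u(0)|)$. Hence
$u(0)$ and $(f,\Psi)$ are bounded uniformly in $E$ and $\eta$, and the
spectral measure of $f$ is absolutely continuous on $J$. Such functions $f$
are dense, so we have proved the following.

\begin{theorem}
\label{thm1}
Let $J$ be a non-degenerate window. Let $V$ be a potential such that the
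spectrum of $V_p$ is disjoint from $I_p$ for every open pair $p$. For all
small $\varepsilon>0$ there is a potential $W$, with
$\|W\|\leq C\varepsilon^2$, such that $U=\varepsilon V+W$ almost surely has
these properties.
\begin{enumerate}
\item For every $E\in J$, the singular values of the transfer matrix between
any two points lie in $[1-C\varepsilon,1+C\varepsilon]$. In particular
$\lambda_1=\dots=\lambda_N=0$.
\item The spectrum of $H$ contains $J$ and is purely absolutely continuous
there.
\end{enumerate}
\end{theorem}

The construction can be carried out on the probability space generated by
$V$. Then $U$ is a translation-covariant function of $V$, and it is mixing
whenever $V$ is. Its binary correlator differs from that of $\varepsilon V$
by $O(\varepsilon^3)$. There is no conflict with Kotani
theory~\cite{KS88}: that theory forces transparent potentials to be
determined by their past, which a mixing process can be.

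\section{The Kolmogorov entropy beyond second order}
\label{entropy}

In this section $J$ is any window. A \emph{cutoff} $\chi$ is a smooth
function with values in $[0,1]$, supported in the interior of $J$. We write
$\chi\prec\chi^+$ if $\chi^+=1$ near the support of $\chi$, and we set
$\chi_p(\xi)=\chi(E_p(\xi))$, extended by zero.

\subsection{The Born formula with an error bound}

Let $\psi\in C_c^\infty(\mathbb R)$, and let $F(\theta)\in\BB$ be analytic
near its support. Let $\tilde\psi$ be a compactly supported extension of
$\psi$ which, near the axis, equals $\psi+i\eta\psi'-\eta^2\psi''/2$. We
define the \emph{on-shell part} of $F$ by
\begin{equation}
F^\psi=\frac1\pi\int\bar\partial\tilde\psi(\zeta)\,(D-\zeta)^{-1}F(\zeta)\,
d^2\zeta .
\label{shell}
\end{equation}
By Stokes' theorem it does not depend on the extension. The scalar case of
Eq.~(\ref{xrho}), with $\tilde F=\tilde\psi F$, gives
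\begin{equation}
F(\theta)=F^\psi+(D-\theta)X(\theta),
\label{shelldiv}
\end{equation}
with $X$ analytic near any compact set in the interior of $\{\psi=1\}$. Both
$F^\psi$ and $X$ are bounded by $C\sup\|F\|$, the latter in $\BB^1$. The
bound on $F^\psi$ also holds with $L^2$ norms.

If $F$ is constant then $F^\psi=\psi(D)F$, and if $F=(D-\theta)X$ with $X$
analytic then $F^\psi=0$. Consequently
\begin{equation}
F^\psi=\psi(D)F^{\psi^+}\qquad\text{if }\psi\prec\psi^+ .
\label{nested}
\end{equation}
We apply these operations to the $p$-th entry of a matrix by using
$\theta=\theta_p(E)$ as the variable.

Consider any system of the form~(\ref{sys}) which is analytic on a fixed
neighbourhood of the support of $\chi^+$. Suppose that
$\|a-\Omega\|+\|b\|\leq C\varepsilon$ there, and let
$\beta=\sup\|b\|_{L^2}$. For $\chi\prec\chi^+$ we shall prove that
\begin{equation}
\int\chi\Lambda\,dE=\cQ_\chi(f)+O(\varepsilon\beta^2+\varepsilon^5),\qquad
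f_p=(ib_p/c_p)^{\chi_p^+},
\label{born}
\end{equation}
where, summing over ordered pairs with $f_{kn}=f_{nk}$,
\begin{equation}
\cQ_\chi(f)=\frac\pi2\sum_{n,k}\int\frac{\chi_{nk}(\xi)}{\xi}\,
d\sigma_{f_{nk}}(\xi).
\end{equation}

Take $\zeta=E+i\eta$ with $\eta>0$ small. The flux
$\varphi=|u_-|^2-|u_+|^2$ is conserved at real energies, and so it obeys
$\varphi'\geq c\eta|u|^2$. The solutions with $u_+(x_0)=0$ therefore form,
for $x\geq x_0$, a graph $u_+=Ru_-$ with operator norm of $R$ at most one.
Any limit of these graphs as $x_0\to-\infty$ consists of solutions with
$\varphi\geq0$ everywhere, which are square integrable at $-\infty$.
Conversely, non-zero solutions which are square integrable at $-\infty$ have
$\varphi>0$, so they span at most $N$ dimensions.

The limit $R(\zeta)$ is thus unique and stationary. It is analytic by
Vitali's theorem, and it solves $\FF=0$. On its graph
$\varphi'\geq c\eta\varphi$, so the graph carries the $N$ positive
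exponents. Liouville's formula gives
\begin{equation}
\Lambda(\zeta)=\re\langle\Tr(b^\sharp R-ia)\rangle .
\label{liouville}
\end{equation}
The function $\Lambda$ is subharmonic across the axis~\cite{CS83}, and a
segment is non-thin at its end point~\cite[Theorem 3.8.3]{Ran95}. Hence
$\Lambda(E)=\limsup_{\eta\downarrow0}\Lambda(E+i\eta)$. By Fatou's theorem
the bounded function~(\ref{liouville}) has a limit for almost every $E$. We
can therefore compute $\int\chi\Lambda\,dE$ by letting $\eta\downarrow0$.
The term containing $a$ drops out, since $\Tr a$ is real on the axis.

Next we replace $R$ by $L_0^{-1}b$. The norm of $L_0^{-1}$ on $L^2$ is at
most $C/\eta$, so the Riccati equation gives
\[
\|R-L_0^{-1}b\|_{L^2}\leq C_1\frac\varepsilon\eta\|R\|_{L^2}.
\]
Consider the analytic function
$\langle\Tr b^\sharp(R-L_0^{-1}b)\rangle$. For $\eta\geq2C_1\varepsilon$ we
have $\|R\|_{L^2}\leq C\beta/\eta$, and the function is
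$O(\varepsilon\beta^2/\eta^2)$. For smaller $\eta$ it is
$O(\varepsilon^2/\eta)$, and hence $O(\varepsilon^5/\eta^4)$. It thus has a
fifth primitive which is $O(\varepsilon\beta^2+\varepsilon^5)$ up to the
axis. Five integrations by parts give the error in Eq.~(\ref{born}).

With $F_p=ib_p/c_p$, the remaining term is the sum over ordered pairs of
\[
\im\left[c_p^2\left(F_p(\bar\zeta),(D-\theta_p)^{-1}F_p(\zeta)\right)\right].
\]
Insert Eq.~(\ref{shelldiv}). The terms containing $X$ add up to a function
which is analytic across the axis and real on it, so they do not contribute.
Stieltjes inversion, together with
$c_p^2/(d\theta_p/dE)=1/(2\theta_p)$, turns the last term into
$\cQ_\chi(f)$. This proves Eq.~(\ref{born}).

For $U=\varepsilon V+O(\varepsilon^2)$ we get
$\int\chi\Lambda\,dE=\varepsilon^2\cQ_\chi(V)+O(\varepsilon^3)$. The
potential of Theorem~\ref{thm1} therefore keeps an entropy of order
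$\varepsilon^2$ in any other window where $V$ has backscattering power.

\subsection{The fourth-order term}

Suppose that the processes $V_{nm}$ have no spectrum in $[-\nu,\nu]$, where
$\nu>2\max_J\omega_0$. This is the gap condition of~\cite{TI06}. Let
$U=\varepsilon V+W$, where $W$ is any potential with
$\|W\|\leq\delta\varepsilon$ and $0\leq\delta\leq1$. The constants below do
not depend on $\varepsilon$, $\delta$ or $W$. By (F) and Eq.~(\ref{tcl}),
the two-step amplitude
\begin{equation}
T_{nk}(E)=\sum_{m\geq0}V_{nm}
\left[(D-\omega_k)^2+\mu_m-E\right]^{-1}V_{mk}
\label{twostep}
\end{equation}
is analytic near $J$ with values in $\BB$. Let $T^{\rm op}$ be the part of
the sum with $m<N$.

Write $\equiv$ for equality up to $(D-\theta_{nk})Y$, with $Y$ analytic and
bounded in $\BB^1$. For $f_1=(D-\theta_{nm})^{-1}f$ and
$g_1=(D-\omega_k+\omega_m)^{-1}g$, the Leibniz rule gives
$(D-\theta_{nk})(f_1g_1)=fg_1+f_1g$. With $M=M(V)$ and $R_1$ from
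Eq.~(\ref{r1}), we deduce
\begin{align*}
(MR_1+R_1M)_{nk}&\equiv-\sum_{m<N}M_{nm}
\Big[\frac1{D-\omega_k-\omega_m}-\frac1{D-\omega_k+\omega_m}\Big]M_{mk}\\
&=-c_{nk}T^{\rm op}_{nk}.
\end{align*}
Now take $R=\varepsilon R_1+R_2$ with
$R_2=O(\delta\varepsilon+\varepsilon^2)$, and put
$r=\delta\varepsilon^2+\varepsilon^3$. Eqs.~(\ref{ab}) and~(\ref{ricc}) give
\[
\FF_p=\left[L_0(R_2+Y)\right]_p+ic_p(W_p-\varepsilon^2T_p)+O(r),
\]
where $Y=O(\varepsilon^2)$ is analytic in $\BB^1$ and independent of $R_2$.
Define
\[
f_p(\chi)=\chi_p(D)W_p-\varepsilon^2T_p^{\chi_p},\qquad
t(\chi)^2=\sum_p\|f_p(\chi)\|_{L^2}^2 .
\]
Let $\chi\prec\chi^\circ\prec\chi^+$. By Eq.~(\ref{shelldiv}) we can choose
$R_2$, analytic near the support of $\chi^\circ$, so that
$\FF_p=ic_pf_p(\chi^+)+O(r)$.

The substitution~(\ref{mobius}) does not change $\Lambda$. By
Eq.~(\ref{hat}), the process $i\hat b_p/c_p$ differs from $f_p(\chi^+)$ by
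$O(\varepsilon t(\chi^+)+r)$ in $L^2$. We apply Eq.~(\ref{born}) to the new
system with the cutoffs $\chi\prec\chi^\circ$. Since $\cQ_\chi^{1/2}$ is a
seminorm bounded by the $L^2$ norm, we obtain
\begin{equation}
\Big|\Big(\int\chi\Lambda\,dE\Big)^{1/2}
-\cQ_\chi\big(f(\chi^+)\big)^{1/2}\Big|
\leq C\left(\sqrt\varepsilon\,t(\chi^+)+\delta\varepsilon^2
+\varepsilon^{5/2}\right).
\label{key}
\end{equation}
For $W=0$ we have $t(\chi^+)=O(\varepsilon^2)$, and so
\begin{equation}
\lim_{\varepsilon\to0}\varepsilon^{-4}\int\chi\Lambda\,dE
=\cQ_\chi\big((T_p^{\chi_p^+})_p\big).
\label{fourth}
\end{equation}
This is the energy-averaged fourth-order term anticipated in~\cite{TI06}.
Eq.~(\ref{twostep}) shows that the evanescent modes enter it at the same
order as the open ones.

For general $W$, take cutoffs
$\chi^{(3)}\prec\chi^{(2)}\prec\chi^{(1)}\prec\chi^{(0)}$. We have
$t(\chi^{(0)})\leq C\varepsilon$, and Eq.~(\ref{nested}) gives
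$t(\chi)^2\leq C\cQ_\chi(f(\chi^+))$. Three applications of
Eq.~(\ref{key}) then yield
\begin{equation}
t(\chi^{(3)})\leq C\Big[\Big(\int_J\Lambda\,dE\Big)^{1/2}
+\delta\varepsilon^2+\varepsilon^{5/2}\Big].
\label{boot}
\end{equation}

\subsection{A necessary condition for exact transparency}

Suppose that an open set $\cO$ of energies violates~(\ref{nondeg}) at
$\xi_0$. Then
\[
\sum_{p=(n,k)\in P}\alpha_p\phi_n\phi_k=0
\]
for a finite set $P$ of pairs with $E_p(\xi_0)\in\cO$ and real
$\alpha_p\neq0$. Choose a window $J\subset\cO$ containing these energies in
its interior, and take $\chi^{(3)}=1$ near each of them. Let
$\psi(\xi_0)=1$ and $\psi\prec\chi_p^{(3)}$ for all $p\in P$. Every
potential satisfies $\sum_P\alpha_pW_p=0$, so Eq.~(\ref{nested}) gives
\begin{equation}
\sum_{P}\alpha_p\psi(D)f_p(\chi^{(3)})=-\varepsilon^2\Xi,\qquad
\Xi=\sum_P\alpha_pT_p^\psi .
\label{xi}
\end{equation}
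The process $\Xi$ does not depend on $W$. It remains to find $V$ with
$\Xi\neq0$.

We take $V=v(y)Z_1(x)+\hat v(y)Z_2(x)$. The processes $Z_1$ and $Z_2$ are
obtained by filtering two independent random telegraph signals with smooth,
real, even multipliers. These are non-zero at $\pm\kappa$ and
$\pm(\kappa-\xi_0)$ respectively, and are supported within $\xi_0/8$ of
those points. Such a potential is bounded and mixing, and for large $\kappa$
it has any prescribed gap $[-\nu,\nu]$.

The terms of $T_p$ which are quadratic in a single $Z_i$ have no spectrum
near $\xi_0$. They do not contribute to $\Xi$ if $\psi$ has small support.
To the mixed terms we apply the joint spectral theorem for the two
independent signals in Eq.~(\ref{shell}). It shows that $\Xi$ is obtained
from $Z_1Z_2$ by a continuous multiplier in the two frequencies. At the point
$(\kappa,\xi_0-\kappa)$, which lies in the support of
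$\sigma_{Z_1}\otimes\sigma_{Z_2}$, this multiplier equals
\[
\Phi(\kappa)=\sum_{p\in P}\alpha_p\sum_{m\geq0}
\left[\frac{v_{km}\hat v_{nm}}{(\kappa-\omega_k)^2+\mu_m-E}
+\frac{v_{nm}\hat v_{km}}{(\kappa-\omega_n)^2+\mu_m-E}
\right]_{E=E_p(\xi_0)} .
\]
Thus $\Xi\neq0$ whenever $\Phi(\kappa)\neq0$.

By Bessel's inequality, $\Phi$ is meromorphic in the plane. Its possible
real poles are $\omega_n\pm\omega_m$ and $\omega_k\pm\omega_m$, with $m$
open. Let $\kappa_*$ be the largest of them. It equals $\omega_n+\omega_0$
for some pair $p_*=(n,k)\in P$. Because $\mu_0$ is simple, only terms with
$m=0$ can have a pole at $\kappa_*$.

The functions $\phi_j\phi_0$ are linearly independent, since $\phi_0>0$. We
can therefore choose real bounded $v$ and $\hat v$ with
$v_{j0}=\delta_{jn}$ and $\hat v_{j0}=\delta_{jk}$ for all channels $j$
occurring in $P$. The residue at $\kappa_*$ is then
$\alpha_{p_*}(1+\delta_{nk})/(2\omega_0)\neq0$. Hence $\Phi$ is not
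identically zero, and $\Phi(\kappa)\neq0$ for arbitrarily large real
$\kappa$.

For this $V$, Eq.~(\ref{xi}) gives $t(\chi^{(3)})\geq c\varepsilon^2$. Taking
$\delta$ and $\varepsilon$ small in Eq.~(\ref{boot}), we reach the converse
of Theorem~\ref{thm1}.

\begin{theorem}
\label{thm2}
Let $\cO$ be an open set of energies which violates~(\ref{nondeg}). There is
a window $J\subset\cO$ with the following property. For every $\nu$ there
exist a mixing potential $V$ with no spectrum in $[-\nu,\nu]$, and a
constant $c>0$, such that
\[
\int_J\Lambda(E)\,dE\geq c\,\varepsilon^4
\]
for all small $\varepsilon>0$ and all $U=\varepsilon V+W$, where $W$ is any
potential, jointly ergodic with $V$, with $\|W\|\leq c\,\varepsilon$.
\end{theorem}

Both powers of $\varepsilon$ are optimal. The choice $W=0$ gives an entropy
of order $\varepsilon^4$ by Eq.~(\ref{fourth}), and $W=-\varepsilon V$
removes the disorder altogether.

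\section{Strips and bars}
\label{cases}

Condition~(\ref{nondeg}) always holds if only one channel is open. Consider
next a bar with connected cross-section and simple transverse levels. The
$\theta_p$ are distinct analytic functions, so they take distinct values
except at isolated energies. Every sufficiently short window around any
other energy is non-degenerate.

For the strip of~\cite{TI06} the condition can be solved completely. In
units with $\pi/L=1$ we have $\mu_n=n^2$ and $\phi_n\propto\cos ny$. With
$s=k+n$ and $d=k-n$, the product $\phi_n\phi_k$ is proportional to
$\cos sy+\cos dy$. The relations $\omega_n+\omega_k=\xi$ and
$\omega_n^2-\omega_k^2=sd$ give
\begin{equation}
E_{nk}(\xi)=\frac{(\xi^2+s^2)(\xi^2+d^2)}{4\xi^2},\qquad \xi^2>sd .
\label{edge}
\end{equation}

Regard each pair as an edge $\{s,d\}$, possibly a loop, between non-negative
integers of equal parity. In a minimal linear relation every vertex that
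occurs lies on at least two distinct edges. Let $s$ be the largest vertex,
let $\{s,j\}$ be an edge, and let $\{j,l\}$ be another edge at $j$. Then
$l\leq s-2$, and the energies of the two edges differ by
\[
\frac{(\xi^2+j^2)(s^2-l^2)}{4\xi^2}\geq s-1 .
\]
There are three cases.
\begin{itemize}
\item If $s\geq4$, the relation involves energies at least $3$ apart.
\item If $s=3$, it consists of the three edges on $\{1,3\}$. By
Eq.~(\ref{edge}), the two loops are more than $4$ apart in energy.
\item If $s=2$, it is the identity $2\cos^2y=1+\cos2y$, which links the
pairs $(0,0)$, $(1,1)$ and $(0,2)$. Their energies are $e$, $e+1$ and
$e+2+1/e$, where $e=\xi^2/4>1$.
\end{itemize}

Let $\cO$ be the interval $(E_-,E_+)$ without the thresholds, and put
$e_-=\max(E_-,1)$. If $E_+>e_-+2+1/e_-$, the last relation occurs in $\cO$
for some $e$ slightly above $e_-$. Suppose instead that
$E_+\leq e_-+2+1/e_-$. The last relation is then excluded, because
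$e+2+1/e$ increases for $e>1$. If $E_-\geq1$, the other two cases are
excluded because $E_+-E_-\leq3$. If $E_-<1$, they are excluded because
$E_+\leq4$ and only the channels $0$ and $1$ can be open. Restoring the
units, we obtain the following.

\begin{theorem}
\label{thm3}
Consider a strip of width $L$ with Neumann walls. Let $\cO$ be the interval
$(E_-,E_+)\subset(0,\infty)$ without the thresholds, and let
$k_-=\max(\sqrt{E_-},\pi/L)$. If
\begin{equation}
\sqrt{E_+}\leq k_-+\frac{\pi^2}{L^2k_-},
\label{band}
\end{equation}
then Theorem~\ref{thm1} applies to every window in $\cO$. Otherwise
Theorem~\ref{thm2} applies to $\cO$.
\end{theorem}

Thus every energy range of width $2\pi^2/L^2$ is admissible, whatever the
number of open channels, and the constant $2$ cannot be increased. A range
which starts at the bottom of the spectrum is admissible exactly up to
$E_+=4\pi^2/L^2$, where the third channel opens.

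\section{Conclusions}
\label{conclu}

We have found the necessary and sufficient condition under which the
second-order transparency of a quasi-1D model can be made exact for every
weak gapped disorder. When the resonant mode products are independent, a
second-order correction removes all backscattering on a window of energies
and leaves purely absolutely continuous spectrum. When they are dependent,
one combination of two-step amplitudes is out of reach of any small
correction, and for suitable disorder a fourth-order entropy survives. In a
strip the two regimes are separated by Eq.~(\ref{band}).

These results have definite limits. The potentials are bounded, the
admissible disorder strength depends on the window and the cross-section,
and the correction is adapted to the realisation of $V$.
Theorem~\ref{thm2} concerns particular disorders, which are not required to
be transversally homogeneous, and it bounds the sum of the exponents. It
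leaves open whether the smallest exponent alone can be made to vanish on a
wider range. We have also not proved that the states outside the transparent
window are localised.

\end{document}
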